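\documentclass{article}
\usepackage{a4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{GUT angle minimises all ranked sums of $Z^0$ widths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The total tree-level coupling of the $Z^0$ to fermions is known to be least at
the GUT value of the weak angle. We prove that in the standard model, with or
without the top quark, $\sin^2\theta_W=3/8$ minimises the sum of the $r$
largest chiral widths for every $r$, and every symmetric convex function of
the couplings. This stronger property has a converse. For doublets of Dirac
fermions with arbitrary real charges it forces, apart from one degenerate
case, charges $\pm j/k$ with binomial multiplicities and
$\sin^2\theta_W=k/(2k+2)$. The smallest chiral anomaly-free solution is one
standard generation. For chiral anomaly-free sets of ordinary colour and
isospin multiplets, with the usual charge quantisation, the property holds if
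and only if the fermions fill $SU(5)$ multiplets.
\end{abstract}

At tree level, a massless Weyl fermion of weak isospin $T_i$ (third component)
and electric charge $Q_i$ contributes to the width of the $Z^0$ the amount
\cite{ESW}
\begin{equation}
\Gamma_i = 2z_i(\hat s)^2\,\frac{G_FM_Z^3}{6\sqrt2\,\pi},
\qquad z_i(\hat s)=T_i-\hat s\,Q_i,\qquad \hat s=\sin^2\theta_W .
\end{equation}
We take all fermions left-handed, count each colour separately, and let $i$ run
from $1$ to $N$. The common factor is dropped, which amounts to measuring
widths relative to that of a neutrino. Rivero \cite{Rivero} observed that the
total $K=2\sum z_i^2$ is least at
\begin{equation}\label{gut}
\hat s=\frac{\sum T_iQ_i}{\sum Q_i^2}.
\end{equation}
For complete isospin multiplets this is the unification formula
$\sum T_i^2/\sum Q_i^2$ of Georgi, Quinn and Weinberg \cite{GQW}, equal to
$3/8$ for a standard generation. He also noticed that the minimum does not move
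when the top quark is left out.

Every set containing a charged fermion has such a minimum, since $K$ is a
parabola. We ask for more. Order the channels by width and add the $r$ largest,
to get the \emph{ranked sums}
\begin{equation}
K_r(\hat s)=\max_{|S|=r}\;2\sum_{i\in S}z_i(\hat s)^2,\qquad r=1,\dots,N .
\end{equation}
The last of them is $K$. We call $s_0\in(0,1)$ a \emph{universal minimum} if
all the $K_r$ have a local minimum at $\hat s=s_0$. The only candidate is
(\ref{gut}), and the question is for which sets of fermions it works.

Fix $s_0$. Call a \emph{level} the set of all fermions sharing a given nonzero
value of $|z_i(s_0)|$, and let $\epsilon_i$ be the sign of $z_i(s_0)$. Suppose
that $s_0$ is a universal minimum, and let $S$ be the union of the highest few
levels. For $\hat s$ near $s_0$ the set $S$ still consists of the $|S|$ largest
widths. So $K_{|S|}$ is differentiable there, and
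\[
0=K_{|S|}'(s_0)=-4\sum_{i\in S}z_i(s_0)\,Q_i .
\]
Subtracting these equations for successive choices of $S$ we find
\begin{equation}\label{bal}
\sum_{i\in\Lambda}\epsilon_iQ_i=0\qquad\mbox{for every level }\Lambda .
\end{equation}
A level obeying (\ref{bal}) will be called \emph{balanced}.

In the other direction, assume (\ref{bal}). Let $G$ be the group of signed
permutations of the $N$ coordinates that fix the vector $z(s_0)$, and average
the vector $Q=(Q_i)$ over $G$. For $i$ in a level $\Lambda$, the $i$th
component of the average is
$\epsilon_i|\Lambda|^{-1}\sum_{j\in\Lambda}\epsilon_jQ_j=0$. If $z_i(s_0)=0$
that component also vanishes, because $G$ contains the reflection of the $i$th
coordinate. As $z(\hat s)=z(s_0)-(\hat s-s_0)Q$, we have for every real
$\hat s$
\begin{equation}\label{avg}
z(s_0)=\frac1{|G|}\sum_{\sigma\in G}\sigma z(\hat s).
\end{equation}
Let $\Phi:\mathbb R^N\to\mathbb R$ be convex and \emph{symmetric}, by which we
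mean invariant under permutations and sign changes of its arguments. Jensen's
inequality applied to (\ref{avg}) gives
\begin{equation}\label{jensen}
\Phi(z(\hat s))\ \ge\ \Phi(z(s_0)).
\end{equation}
Each ranked sum is such a function of $z$, being a maximum of convex functions.
We have shown:

\medskip\noindent
{\bf (A)} \emph{The following are equivalent: $s_0$ is a universal minimum;
every level at $s_0$ is balanced; inequality (\ref{jensen}) holds for all real
$\hat s$ and all symmetric convex $\Phi$.}
\medskip

The averaging step is a standard one in the theory of majorisation \cite{MOA}.
The closest physical antecedent of (\ref{bal}) is the argument of Perkins
\cite[section 9.3]{Perkins}, discussed in \cite{Rivero}, that the GUT angle
cancels photon--$Z^0$ mixing through fermion loops: $\sum z_iQ_i=0$.
Condition (\ref{bal}) demands that cancellation within each level.

Now take any representation of $SU(5)$, with the embedding of Georgi and
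Glashow \cite{GG}. In the ${\bf 5}$ we have
$T={\rm diag}(0,0,0,\frac12,-\frac12)$ and
\begin{equation}
Q={\rm diag}(-\tfrac13,-\tfrac13,-\tfrac13,1,0),\qquad
T-\tfrac38Q={\rm diag}(\tfrac18,\tfrac18,\tfrac18,\tfrac18,-\tfrac12).
\end{equation}
The last matrix commutes with the $SU(4)$ acting on the first four entries,
the familiar subgroup left unbroken by a Higgs ${\bf 5}$. Hence in any
representation each eigenspace of $T-\frac38Q$ is a representation of this
$SU(4)$. But $Q$ is one of its generators, so $Q$ is traceless on each
eigenspace, and every level is balanced. For one generation the levels are
\[
\begin{array}{r|l|c|l}
z(3/8)&\mbox{fermions}&\mbox{states}&\mbox{total charge}\\ \hline
 1/2&\nu&1&0\\
-3/8&d,\ e^c&4&3(-1/3)+1=0\\
 1/4&u,\ u^c&6&3(2/3)+3(-2/3)=0\\
-1/8&d^c,\ e&4&3(1/3)-1=0
\end{array}
\]
An up-type quark fills an $SU(4)$ multiplet by itself, so it can be removed
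without upsetting the balance. This accounts for the coincidence about the top
quark in \cite{Rivero}, and with (A) it gives:

\medskip\noindent
{\bf (B)} \emph{For any $SU(5)$ representation, $\hat s=3/8$ is a global
minimum of every ranked sum and of every symmetric convex function of the $Z^0$
couplings. The same holds for standard generations with any of their up-type
quarks removed, and so for the $39$ chiral channels open in $Z^0$ decay.}
\medskip

For instance $\sum\Gamma_i^{\,a}$ is least at $3/8$ for every $a\ge1/2$. The
case $a=1$ is that of \cite{Rivero}.

We turn to the converse. From here on the fermions form isospin singlets and
doublets, with $Q=T+Y$, and we suppose that they have a universal minimum at
some unspecified $s_0$. Averaging
$|z_i|=\epsilon_iT_i-s_0\epsilon_iQ_i$ over a balanced level shows that $|z_i|$
equals the mean of $\epsilon_jT_j$ on that level. Thus $|z_i|\le1/2$ for every
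fermion. A doublet of charges $(x,x-1)$ has couplings $\frac12-s_0x$ and
$-\frac12+s_0(1-x)$, and therefore
\begin{equation}\label{range}
0\le x\le1 .
\end{equation}
So the charge of a doublet member never has the sign opposite to its isospin.
Put $p=1/(2s_0)$ and label the levels by $t=|z|/s_0$. A state with $|Q|=q$ then
enters (\ref{bal}) as follows:
\begin{equation}\label{rule}
\begin{array}{l|c|c}
&\mbox{level }t&\epsilon Q\\ \hline
\mbox{doublet member}&|p-q|&q\,{\rm sign}(p-q)\\
\mbox{singlet}&q&-q
\end{array}
\end{equation}
In particular, a singlet with $|Q|=q>0$ can only be balanced if there is a
doublet member with $|Q|=p-q>0$.

Consider first the setting of \cite{Rivero}: a finite nonempty set of Dirac
fermions whose left-handed parts form doublets and whose right-handed parts are
singlets. The hypercharge of each doublet is an arbitrary real number, and
nothing is assumed about colour or anomalies. (A neutral singlet does not
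couple, so right-handed neutrinos may be present or not.) Let $m(q)$ be the
number of Dirac fermions with $|Q|=q$, neutrinos included. By (\ref{range}),
$m$ vanishes outside $[0,1]$ and
\begin{equation}\label{sym}
m(q)=m(1-q).
\end{equation}
The largest and smallest values of $|Q|$ thus add up to $1$. The singlet with
the largest value needs a doublet member with $|Q|=p-q_{\max}$, whence
$p\ge q_{\max}+q_{\min}=1$. So $p-q$ is never negative in (\ref{rule}), and the
balance conditions become
\begin{equation}\label{pal}
t\,m(t)=(p-t)\,m(p-t)\qquad\mbox{for all }t>0 .
\end{equation}

If $p=1$, then (\ref{sym}) and (\ref{pal}) give $(2t-1)m(t)=0$ for $t>0$, and
also $m(0)=m(1)=0$. All the charges are $\pm1/2$.

If $p=1+\delta$ with $\delta>0$, they give instead
\begin{equation}\label{rec}
t\,m(t)=(1+\delta-t)\,m(t-\delta)\qquad\mbox{for all }t>0 .
\end{equation}
Whenever a value $t>0$ occurs among the $|Q|$, so does $t-\delta$. Negative
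values do not occur, so the descent must end exactly at $0$. Hence all charges
are multiples of $\delta$, and $g=m(0)$ is positive. By (\ref{sym}) the value
$1$ occurs too, so $\delta=1/k$ for a positive integer $k$. At $t=j/k$,
equation (\ref{rec}) reads $j\,m(j/k)=(k+1-j)\,m((j-1)/k)$, which is the
recursion of the binomial coefficients. Conversely, the multiplicities found in
either case satisfy (\ref{pal}), and they imply (\ref{range}) because no $|Q|$
exceeds $1$. This completes the classification.

\medskip\noindent
{\bf (C)} \emph{A set of Dirac fermions as above has a universal minimum at
$s_0$ if and only if either all charges are $\pm1/2$ and $s_0=1/2$, or there
are positive integers $k$ and $g$ such that
\begin{equation}\label{binom}
s_0=\frac{k}{2k+2},\qquad m(j/k)=g\binom kj\quad(j=0,\dots,k),
\end{equation}
and no other charges occur.}
\medskip

The angle $3/8$ is the case $k=3$. For each neutrino there must then be three
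fermions with $|Q|=1/3$, three with $|Q|=2/3$ and one with $|Q|=1$. The
existence of a neutral fermion, the charges in thirds and the threefold
multiplicity of the quarks all follow from the minimisation.

Nor do we have to put in $k=3$ by hand. Impose the $SU(2)^2U(1)$ anomaly
condition, $\sum Y=0$ over the doublets. For $k=1$, $k=2$ and the degenerate
case, the doublets have $Y\in\{0,\pm1/2\}$, and the condition makes the whole
set self-conjugate under $SU(2)\times U(1)$. For $k=3$ there are $g$ doublets
with $Y=\pm1/2$ and $3g$ with $Y=\pm1/6$. The condition says that there are
three with $Y=1/6$ for each one with $Y=-1/2$, so the set consists of standard
generations and their conjugates. Since (\ref{binom}) describes $g2^k$ fermions
in all, \emph{one standard generation is, up to conjugation, the unique
smallest set in (C) that is anomaly-free and chiral under $SU(2)\times U(1)$.}

We can also drop the pairing into Dirac fermions, if we use colour instead.
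Call a finite set of $SU(3)\times SU(2)\times U(1)$ multiplets \emph{ordinary}
if each is a ${\bf1}$, ${\bf3}$ or $\bar{\bf3}$ of colour, with
$Q\equiv0$, $\frac23$ or $\frac13\pmod1$ respectively, and a singlet or doublet
of isospin. There is no bound on the hypercharges or on the number of
multiplets. Take an ordinary set that is free of gauge and mixed gravitational
anomalies, is chiral (not self-conjugate), and has a universal minimum.

By (\ref{range}) its doublets can only be $\ell=({\bf1},{\bf2})_{-1/2}$,
$q_L=({\bf3},{\bf2})_{1/6}$ and their conjugates. By the \emph{net number} of a
multiplet we mean its multiplicity minus that of its conjugate. The
$SU(2)^2U(1)$ anomaly makes the net numbers of $\ell$ and $q_L$ equal, say to
$n$. An isospin singlet multiplet is determined by its charge. For $j\ge1$ let
$c_j$ be the total electric charge of the singlet states with $|Q|=j/3$. The
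net number of singlet multiplets of charge $j/3$ is $3c_j/j$ if $3$ divides
$j$, and $c_j/j$ otherwise. So chirality means that $n$ and the $c_j$ do not
all vanish.

The $SU(3)^2U(1)$ and gravitational conditions make ${\rm Tr}\,Q$ vanish on the
coloured and on the colourless states separately. We also have
${\rm Tr}\,Q^3={\rm Tr}\,Y^3+3\,{\rm Tr}\,YT^2=0$. These give
\begin{equation}\label{an1}
\sum_{j\equiv0}c_j=n,\qquad \sum_jc_j=0,\qquad \sum_jj^2c_j=2n,
\end{equation}
with congruences taken modulo $3$. The $SU(3)^3$ condition is
\begin{equation}\label{an2}
\sum_{j\equiv1}\frac{c_j}j-\sum_{j\equiv2}\frac{c_j}j=2n .
\end{equation}

Put $\kappa=3p$. By the remark after (\ref{rule}), charged singlets can occur
only for $j=\kappa-3$, $\kappa-2$ or $\kappa-1$. Unless $\kappa$ is an integer
$\ge4$, this leaves at most $c_1$ and $c_2$, and (\ref{an1}) gives
$n=c_1=c_2=0$, against chirality. So $\kappa$ is such an integer. Write
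$\alpha,\beta,\gamma$ for $c_{\kappa-3},c_{\kappa-2},c_{\kappa-1}$. The last
two equations of (\ref{an1}) become
\begin{equation}
\beta=-\alpha-\gamma,\qquad (2\kappa-3)(\gamma-n)=(2\kappa-5)(\alpha-n),
\end{equation}
and the first sets one of $\alpha,\beta,\gamma$ equal to $n$. The solution is
\[
(\alpha,\beta,\gamma)=
\begin{cases}
n\,(1,-2,1)&\mbox{if }\kappa\equiv0\mbox{ or }1,\\[4pt]
n\left(-\dfrac{2\kappa-1}{4\kappa-8},\,1,\,-\dfrac{2\kappa-7}{4\kappa-8}\right)
&\mbox{if }\kappa\equiv2 .
\end{cases}
\]
Chirality therefore requires $n\ne0$, and it remains to impose (\ref{an2}).

For $\kappa\equiv0$ it reads $-2/(\kappa-2)-1/(\kappa-1)=2$, which is
impossible. For $\kappa\equiv2$ it reads
$\gamma/(\kappa-1)-\alpha/(\kappa-3)=2n$. This is impossible too, because
$\kappa\ge5$ and $|\alpha|,|\gamma|\le|n|$. For $\kappa\equiv1$ it reads
\begin{equation}
\frac1{\kappa-3}+\frac2{\kappa-2}=2 .
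\end{equation}
The left side decreases for $\kappa\ge4$, so the only solution is $\kappa=4$,
that is, $s_0=3/8$.

The charged singlets are thus $d^c$, $u^c$, $e^c$ and their conjugates, and
$(c_1,c_2,c_3)=n(1,-2,1)$ says that each of the three has net number $n$. Let
$N_X$ count the multiplets $X$ together with their conjugates. By (\ref{rule}),
balance of the levels $t=1/3$, $2/3$ and $1$ means
\begin{equation}
N_\ell=N_{d^c},\qquad N_{q_L}=N_{u^c},\qquad N_{q_L}=N_{e^c}.
\end{equation}
Each $X$ occurs $(N_X+n)/2$ times and its conjugate $(N_X-n)/2$ times. Hence
the multiplets assemble into copies of $\bar{\bf5}=\ell+d^c$ and
${\bf10}=q_L+u^c+e^c$, their conjugates, and neutral singlets. Together with
(B), this proves:

\medskip\noindent
{\bf (D)} \emph{An ordinary, chiral, anomaly-free set of fermions has a
universal minimum if and only if it is a sum of the $SU(5)$ multiplets
${\bf1}$, ${\bf5}$, $\bar{\bf5}$, ${\bf10}$ and $\overline{\bf10}$. The minimum
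is then at $\sin^2\theta_W=3/8$.}
\medskip

Statements (B), (C) and (D) are the results of this note, and we know of no
earlier version of them beyond the total width. We close with some remarks on
their scope and on related work.

\medskip
-- The total width alone cannot give (C) or (D), even if its minimum is
required to be at $3/8$. For Dirac fermions (\ref{gut}) equals
$1/(2+8\langle Y^2\rangle)$, with the average taken over the doublets. With
four doublets, the conditions $\sum Y=0$ and $\langle Y^2\rangle=1/12$ leave a
whole two-sphere of charge assignments. For an ordinary example, add to a
generation three pairs $\ell+\bar\ell$ and one pair $e^c+\overline{e^c}$. The
new states have $\sum T^2=3$ and $\sum Q^2=8$, so $K$ is still least at $3/8$,
but the $SU(5)$ multiplets are incomplete.

\medskip
-- Chirality cannot be dropped from (D): the set $\ell+e^c$ together with its
conjugate has a universal minimum at $1/4$. Some restriction on the
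representations is needed as well, since a neutral colour octet can be added to
any set without changing a single width.

\medskip
-- The minimum comes with an explicit bound. Let $S$ be a set of $r$ largest
channels at a universal minimum, and average the inequality
$K_r(\hat s)\ge2\sum_{i\in S}(\sigma z(\hat s))_i^2$ over $\sigma\in G$. The
term linear in $\hat s-s_0$ cancels, leaving
\begin{equation}
K_r(\hat s)\ge K_r(s_0)+2(\hat s-s_0)^2\sum_{i\in S}\langle Q^2\rangle_i ,
\end{equation}
where $\langle Q^2\rangle_i$ is the mean over the fermions with the same
$|z(s_0)|$ as $i$. For a standard generation, $3/8$ is therefore the only
minimum of each $K_r$ with $r\ge2$.

\medskip
-- The angles in (\ref{binom}) are the unification values for the groups
$SU(k+2)$ and $SO(2k+4)$, which have been studied as models with $k$ colours
\cite{Shrock,poly}. For odd $k$, the multiplicities with $g=1$ are those of the
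$SO(2k+4)$ spinor. What (C) adds is that minimisation produces these
multiplicities with no group assumed. The case $k=1$ is that of integer
charges, where each fermion cancels photon--$Z^0$ mixing by itself at
$\hat s=1/4$, as pointed out in \cite{integer}.

\medskip
-- Anomaly cancellation is well known to constrain the hypercharges once the
multiplets are given \cite{GM,MRW}, but it does not fix the number of colours
$N_c$. Shrock \cite{Shrock} singles out $N_c=3$ by requiring unification in a
spinor of $SO(2N_c+4)$. The same number follows from (C). A generation with
$N_c>1$ and $Y_\ell=-N_cY_q\ne0$ has doublets with exactly two values of $|Y|$,
both nonzero. In (\ref{binom}) this happens only for $k=3$. Then
$\{1,N_c\}=\{g,3g\}$, so $N_c=3$.

\medskip
-- Herms and Ruhdorfer \cite{HR} enumerate chiral anomaly-free sets of bounded
dimension and charge, and find that few of them unify. They allow more general
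representations and groups than we do. Within the ordinary sets, (D) is an
exact criterion for $SU(5)$ at any size. It concerns the fermion content only,
and does not imply that $SU(5)$ is gauged.

\medskip
-- Other extremal principles have been proposed for the weak angle. Maximal
entanglement gives $1/4$ \cite{CLRR}, and minimal production of quantum magic
in M\o ller scattering gives a number close to the measured one \cite{LLY}.
Cao et al.\ \cite{Cao} find that such entropic minima move with the fermion
species. Those works optimise chosen functions in individual processes, whereas
(B) treats all symmetric convex functions of the full set of couplings. We make
no prediction for the angle measured at the $Z^0$ pole.

\medskip
-- All of the above is at tree level, with the open channels taken massless.
For the total width the masses are easily restored. The squared vector coupling
$(T_f-2Q_f\hat s)^2$ of a Dirac fermion is multiplied by $w_f=v_f(3-v_f^2)/2$,
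where $v_f=(1-4m_f^2/M_Z^2)^{1/2}$ and $w_f=0$ below threshold. The axial term
does not depend on $\hat s$. Let $W_u$, $W_d$, $W_e$ be the sums of $w_f$ over
the flavours of each type. Setting the derivative to zero at fixed masses gives
\begin{equation}
\hat s_{\min}=\frac38\left(1+\frac{W_d-W_e}{4W_u+W_d+3W_e}\right).
\end{equation}
So $3/8$ is a minimum for every value of $M_Z$ if and only if the down-type
quarks and the charged leptons have the same masses. For the ``only if'',
cancel the masses common to both lists and take $M_Z$ just above the lowest
remaining threshold. This is the mass relation of minimal $SU(5)$ \cite{GG},
and here too the up-type masses are left free.

\end{document}
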